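\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,tikz,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\d{{\rm d}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\e{\varepsilon}
\def\intt{\mathsf{int}}
\def\diam{\mathsf{diam}}
\def\opt{\mathsf{opt}}
\def\wh{\widehat}

\begin{document}

\title{Poisson particle processes whose maximal hard-core thinnings are not factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A maximal hard-core thinning selects from a stationary particle process a non-overlapping subfamily of largest volume fraction. Hirsch and Last asked for a general algorithm producing at least one such thinning. We show that no translation-covariant algorithm can do this, even for Poisson particle processes. In every dimension $d\ge2$ we construct distributions of connected polyhedral grains with finite mean volume such that, at every intensity, no maximal thinning is a covariant function of the particles and of independent stationary randomness. We also determine all maximal thinnings of these models. For axis-parallel grains there is exactly one in distribution, although its conditional distribution given the particles has no atoms. For isotropic grains rotational symmetry is broken, and the ergodic maximal thinnings form a continuum indexed by the orientations of a cube. The grain diameter may satisfy any moment condition of order lower than $d$, which is optimal for a result valid at all intensities.
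\end{abstract}

\maketitle

\section{Introduction}
\label{introSec}
A hard-core thinning turns a system of overlapping random particles into a packing by discarding some of them. Classical rules, such as those of Mat\'ern, are explicit but leave much of the space empty, which limits their use as models of dense materials. Hirsch and Last~\cite{HL} therefore studied the stationary thinnings that are best possible. They proved existence, approximated the optimal value by optimizing inside the cells of a tessellation, and established distributional uniqueness in several regimes where dependencies do not percolate.

Beyond these regimes they raised three issues. They posed the open problem of finding a general algorithmic description of at least some maximal thinnings. They suspected that there can be infinitely many distinct distributions of maximal thinnings. Finally, they mentioned crystallization with broken rotational symmetry as a possible scenario. In the present paper we answer the first question in the negative and show that the other two phenomena occur. All our examples are Poisson particle processes, and the quantity to be maximized is the volume.

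We begin with the definitions. Throughout, $d\ge2$, the origin is denoted by $o$, and $|W|$ is the volume of $W\subset\R^d$. Grains are non-empty compact sets, and $c(K)$ is the center of gravity of the grain $K$. A family of grains is \emph{hard-core} if their interiors are pairwise disjoint. A \emph{hard-core thinning} of a stationary particle process $\Phi$ is a random hard-core subfamily $\Psi\subset\Phi$ such that $(\Phi,\Psi)$ is jointly stationary. It is \emph{volume-maximal} if no hard-core thinning has a larger volume fraction. It is \emph{locally maximal} if, almost surely, no exchange of finitely many grains that preserves the hard-core property increases the total volume. In our models distinct finite subfamilies almost surely have distinct total volumes, so this agrees with the definition by a strict inequality in~\cite{HL}. If the mean grain volume is finite, then every volume-maximal thinning is locally maximal~\cite[Theorem 3]{HL}.

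As in~\cite{HL}, we formalize an algorithm as a factor, but we also allow randomization. An \emph{input} is a pair $I=(\widetilde\Phi,\Xi)$, where $\widetilde\Phi$ is $\Phi$ equipped with iid marks, and $\Xi$ is a stationary random element, independent of $\widetilde\Phi$, of a standard Borel space on which $\R^d$ acts measurably. For instance, $\Xi$ may consist of a random direction, a sequence of randomly shifted grids and a sequence of Poisson--Voronoi tessellations. A \emph{factor} of $I$ is a subfamily $\Gamma\subset\Phi$ given by a measurable function of $I$ that commutes with translations. No locality or computability is required.

Our examples are built from \emph{crates}. A crate is a cube from which a regular array of congruent open cubes has been removed, so that only thin walls remain; see Figure~\ref{crateFig}. Let $G$ be either the trivial group or the orthogonal group $O(d)$, and fix a non-decreasing function $g:[0,\infty)\to[0,\infty)$ with $g(r)/r^d\to0$ as $r\to\infty$. In Section~\ref{crateSec} we construct a $G$-invariant distribution $\Q_*$ on crates under which the volume is absolutely continuous and
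\begin{align}
\label{momEq}
\int\big(|K\oplus[-1,1]^d|+g(\diam(K))\big)\,\Q_*(\d K)<\infty.
\end{align}
A \emph{crate model} is a stationary Poisson particle process with arbitrary intensity $\gamma\in(0,\infty)$ and grain distribution
$$\Q=(1-p)\Q_0+p\,\Q_*,\qquad p\in(0,1].$$
Here $\Q_0$ is any $G$-invariant distribution on convex bodies with bounded diameter and absolutely continuous volume. We call the model \emph{aligned} if $G$ is trivial and \emph{isotropic} if $G=O(d)$. For example, one may add an arbitrarily small proportion of crates to a Boolean model of balls with uniformly distributed radii.

\begin{figure}[!htpb]
\centering
\begin{tikzpicture}[scale=0.75]
\fill[black!70] (0,0) rectangle (6,6);
\foreach \x in {1,3,5}{\foreach \y in {1,3,5}{
 \fill[white] (\x-0.92,\y-0.92) rectangle (\x+0.92,\y+0.92);
 \begin{scope}[shift={(\x,\y)},rotate={\x-\y+1}]
  \fill[black!30] (-0.8,-0.8) rectangle (0.8,0.8);
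  \foreach \s in {-0.6,-0.2,0.2,0.6}{\foreach \z in {-0.6,-0.2,0.2,0.6}{
   \fill[white] (\s-0.15,\z-0.15) rectangle (\s+0.15,\z+0.15);}}
 \end{scope}}}
\end{tikzpicture}
\caption{A crate (dark) holding a smaller crate in each compartment}
\label{crateFig}
\end{figure}

Our first result says that the input never determines a maximal thinning, not even approximately.

\begin{theorem}
\label{factorThm}
For every crate model $\Phi$ there exists $\delta>0$ with the following property. Let $I$ be an input and $\Psi$ a locally maximal thinning such that $(I,\Psi)$ is jointly stationary. Then
\begin{enumerate}
\item almost surely, the conditional distribution of $\Psi$ given $I$ has no atoms, and
\item for every factor $\Gamma$ of $I$, the symmetric difference $\Psi\Delta\Gamma$ has intensity at least $\delta$.
\end{enumerate}
In particular, no locally maximal thinning and no volume-maximal thinning is a factor.
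\end{theorem}

The thinnings obtained in~\cite[Theorem 2]{HL} from independent Poisson--Voronoi tessellations are factors. Their volume fractions converge to the maximum, but by Theorem~\ref{factorThm} they keep a fixed distance from all maximal thinnings.

One might expect that the lack of an algorithm is caused by a competition between several phases. The next result shows that it can also occur under distributional uniqueness.

\begin{theorem}
\label{uniqThm}
Every aligned crate model $\Phi$ has a volume-maximal thinning. Moreover, the distribution of $(\Phi,\Psi)$ is the same for all locally maximal thinnings $\Psi$.
\end{theorem}

In the isotropic case there is a continuum of phases, and we can list all of them. The \emph{frame} of a cube is the set of the $d$ lines through $o$ that are parallel to its edges. The space $\F$ of frames is the quotient of $O(d)$ by the finite group of signed permutation matrices, and it carries the quotient metric.

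\begin{theorem}
\label{rotThm}
For every isotropic crate model $\Phi$ there are ergodic distributions $P_\theta$, $\theta\in\F$, of pairs $(\Phi,\Psi)$ with the following properties.
\begin{enumerate}
\item Under $P_\theta$ the thinning $\Psi$ is volume-maximal, and $O\in O(d)$ maps $P_\theta$ to $P_{O\theta}$.
\item The distributions of $\Psi$ under $P_\theta$, $\theta\in\F$, are pairwise singular.
\item A hard-core thinning $\Psi$ is locally maximal if and only if $(\Phi,\Psi)$ has distribution $\int P_\theta\,\nu(\d\theta)$ for some probability measure $\nu$ on $\F$.
\end{enumerate}
In particular, no ergodic locally maximal thinning is isotropic.
\end{theorem}

The condition on $g$ cannot be improved. If $\int\diam(K)^d\,\Q(\d K)<\infty$, then the balls of radius $\diam(K)$ around the grain centers have only bounded clusters at small intensities, by a theorem of Gou\'er\'e~\cite{Gou}. Optimizing in each cluster then gives the only locally maximal thinning~\cite[Theorem 4]{HL}, and this thinning is a factor. On the other hand, our proofs rely on crates being non-convex and unbounded. They do not decide what happens for balls, or for other bounded grains, at high intensity. Crate models also violate the additional moment condition in~\cite[Theorem 3]{HL} under which local maximality implies volume-maximality. We therefore work with locally maximal thinnings throughout, and the equivalence of the two notions comes out of Theorems~\ref{uniqThm} and~\ref{rotThm}.

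Let us mention related work. B{\l}aszczyszyn and Hirsch~\cite{BH} extended the framework of~\cite{HL} to general optimal stationary markings, and Mitsche and Penrose~\cite{MP} proved laws of large numbers for optimal values in finite windows. For maximum-weight matchings with independent weights, uniqueness of the ground state was proved on $\Z^d$ by Krishnan and Ray~\cite{KR}, and on unimodular bipartite graphs, together with a local construction, by Kang and Liu~\cite{KL}. For short-range planar systems, quenched disorder tends to prevent phase coexistence; see~\cite{AW,DHP} and, for the hard-core lattice gas,~\cite{ACHP}. Theorem~\ref{rotThm} shows that in the plane a finite mean grain volume does not suffice for this effect. We are not aware of an earlier example of a Poisson particle process whose maximal thinnings exist but are never factors.

The proofs rest on one structural fact. Crates come in rapidly increasing sizes, which we call levels. We show that in a locally maximal thinning almost every point lies in a nested sequence of retained crates, one for each sufficiently high level. A crate fits tightly into its compartment, so the orientations along this sequence converge. Moreover, two different crates of the same level have few compartments in nearly the same place. Hence a disagreement at a high level is passed down to the lower levels, with a summable loss. A factor cannot behave in this way, since it is hardly affected when a very high level is resampled.

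Several ingredients are borrowed. Forcing order scale by scale goes back to Dyson~\cite{Dys}, and forced hierarchies of squares to Robinson~\cite{Rob}. Testing measurability with two conditionally independent copies is familiar from the study of endogeny by Aldous and Bandyopadhyay~\cite{AB}. Lemma~\ref{bulkLem} is a standard near-additivity estimate in the spirit of~\cite{Ste}, and the existence proof is the compactness argument of~\cite{HL}.

The paper is organized as follows. Section~\ref{crateSec} contains the construction. In Section~\ref{gainSec} we show that retaining a crate is profitable, and in Section~\ref{nestSec} we deduce the nested structure. Theorem~\ref{factorThm} is proved in Section~\ref{factorSec}, and Theorems~\ref{uniqThm} and~\ref{rotThm} in Section~\ref{classSec}.

\section{Construction of the grain distribution}
\label{crateSec}
For $m\ge1$ put
$$a=d^2+d+1,\qquad \e_m=m^{-2},\qquad w_m=(m+1)^{-a-2}.$$
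Starting from $R_0=1$, define recursively
$$s_m=(1+\e_m)R_{m-1},\qquad r_m=(1-w_m)^{-1/d}s_m,\qquad R_m=n_mr_m,$$
where the integer $n_m$ is so large that
\begin{align}
\label{nEq}
n_m\ge2^mR_{m-1}^{4d}\qquad\text{and}\qquad g(2\sqrt d\,R_m)\le m^{-a-2}R_m^d.
\end{align}
Divide $[-R_m/2,R_m/2]^d$ into $n_m^d$ cubes of side $r_m$, and remove from each of them the concentric open cube of side $s_m$. Call the remaining set $M_m$. A \emph{crate of level $m$} is a set
$$K=x+tOM_m,\qquad x\in\R^d,\quad O\in G,\quad t\in[1,1+n_m^{-1/2}].$$
Its \emph{hull} $\wh K$ is its convex hull, a cube of side $tR_m$. Its \emph{compartments} are the closures of the removed cubes, and $\theta(K)$ is the frame of $\wh K$. We have $|K|=w_m|\wh K|$. Compartments have side $ts_m<R_m$, so they cannot contain a crate of level $m$ or higher.

To sample from $\Q_*$, choose the level $m$ with probability proportional to $m^aR_m^{-d}$, put $x=o$, and choose $t$ and $O$ independently and uniformly. The random factor $t$ makes the volume absolutely continuous. A crate of level $m$ satisfies $|K\oplus[-1,1]^d|\le C(w_m+R_{m-1}^{-1})R_m^d$, and $\sum_m m^a(w_m+R_{m-1}^{-1})<\infty$. Together with~\eqref{nEq}, this proves~\eqref{momEq}.

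From now on we fix a crate model $\Phi$ and assign level $0$ to the convex grains. The processes $\Phi_m$ of grains of level $m$ are independent Poisson processes. For $m\ge1$ the intensity of $\Phi_m$ is $\beta m^aR_m^{-d}$, with some $\beta>0$. By~\eqref{momEq}, the probability $\kappa$ that $o$ lies in no grain of $\Phi$ is positive.

The letters $C,c$ denote positive constants that depend only on the model. We write $\eta_m$ for any non-negative deterministic quantity bounded by $Ce^{-cm}$. These symbols may change from line to line. By~\eqref{nEq}, any power of $m$ times any negative power of $n_m$ is of the form $\eta_m$. All estimates are asserted for sufficiently large $m$. In particular, we may assume that all grains of level at most $m$ have diameter at most $2\sqrt d\,R_m$.

We first describe the possible relative positions of a crate and another grain.

\begin{lemma}
\label{geomLem}
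Let $K$ be a crate of level $m$, and let $L$ be a grain of any level with $\intt(K)\cap\intt(L)=\emptyset$.
\begin{enumerate}
\item Either $L$ lies in a compartment of $K$, or $L$ is disjoint from $\intt(\wh K)$.
\item If $L$ is a crate of level at most $m$ and $\intt(\wh L)\cap\intt(\wh K)\ne\emptyset$, then $L$ lies in a compartment of $K$. In particular, non-overlapping crates of equal level have non-overlapping hulls.
\item If $L$ is a crate of level $m-1$ in a compartment $V$ of $K$, then the centers of $L$ and $V$ are within distance $C\e_mR_{m-1}$, and the frames $\theta(L)$ and $\theta(K)$ are within distance $C\e_m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every grain is the closure of its interior, and this interior is connected because $d\ge2$. So $\intt(L)$ lies in one component of $\R^d\setminus K$, which gives (1). If (2) failed, then by (1) the set $\intt(\wh K)$ would avoid $L$ but meet $\wh L$. It would then lie in a compartment of $L$, and these are too small.

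In (3), the side of $V$ is at most $(1+C\e_m)R_{m-1}$, and $V$ contains the ball of radius $R_{m-1}/2$ around $c(L)$. This gives the first claim. Next, express the unit edge directions of $\wh L$ in those of $V$, and let $v$ be a row of the resulting orthogonal matrix. Comparing the widths of $\wh L$ and $V$ shows that $\|v\|_1\le1+C\e_m$. Since $1\le\|v\|_1\|v\|_\infty$, the row $v$ is within distance $C\e_m$ of a signed coordinate vector. The rows are orthogonal, so the matrix is within distance $C\e_m$ of a signed permutation matrix.
\end{proof}

The exponent $a$ is chosen so that, despite the tight fit, almost all compartments can be filled.

\begin{lemma}
\label{fitLem}
Let $W=x+O[0,s]^d$ with $x\in\R^d$, $O\in G$ and $s\ge s_{m+1}$. Then $W$ contains a crate of $\Phi_m$ with probability at least $1-\eta_m$.
\end{lemma}
\begin{proof}
Since $n_m^{-1/2}=o(\e_m)$, a crate of level $m$ lies in $W$ if its center is within distance $c\e_mR_m$ of the center of $W$ and its rotation is within distance $c\e_m$ of $O$. The group $G$ has dimension at most $d(d-1)/2$. Hence the number of such crates is Poisson with mean at least $cm^a\e_m^{d(d+1)/2}=cm$.
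\end{proof}

Next, we show that the contents of all crates of a given level and frame are statistically almost the same. Let $\Phi^W$ denote the family of grains of $\Phi$ contained in $W$. For a measurable function $y$ on finite families of grains with values in $[0,1]$, put
$$Y(W)=\int_Wy(\Phi^W-x)\,\d x,\qquad \bar y_m(\theta)=s_m^{-d}\,\E Y(W_m(\theta)),$$
where $W_m(\theta)$ is the cube with center $o$, side $s_m$ and frame $\theta$. For a crate $K$ of level $m$ let
$$D_y(K)=\Big|\sum_VY(V)-(1-w_m)|\wh K|\,\bar y_m(\theta(K))\Big|,$$
where the sum runs over the compartments of $K$.

\begin{lemma}
\label{avLem}
For every Borel set $B\subset\R^d$,
$$\E\sum_{K\in\Phi_m:\,c(K)\in B}D_y(K)\le\eta_m|B|.$$
\end{lemma}
\begin{proof}
First let $K$ be deterministic. The $n_m^d$ variables $Y(V)$ are iid with values in $[0,|V|]$, so their sum has standard deviation at most $n_m^{-d/2}|\wh K|$. Let $V'\subset V$ be the concentric cube of side $s_m$ with the same frame. For any grain, the translations that place it in $V$ but not in $V'$ form a difference of two boxes, of volume at most $Cn_m^{-1/2}s_m^d$. By~\eqref{nEq},
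$$\P(\Phi^V\ne\Phi^{V'})\le Cn_m^{-1/2}R_{m-1}^d\le Cn_m^{-1/4}.$$
Also $|V\setminus V'|\le Cn_m^{-1/2}|V|$. Hence $\E Y(V)$ differs from $|V|\bar y_m(\theta(K))$ by at most $Cn_m^{-1/4}|V|$, and so $\E D_y(K)\le Cn_m^{-1/4}R_m^d$.

Since $D_y(K)$ involves only grains of level less than $m$, we may condition on $\Phi_m$. The expectation in the lemma is therefore at most $Cm^an_m^{-1/4}|B|$.
\end{proof}

\section{The gain from retaining a crate}
\label{gainSec}
A retained crate contributes the volume of its walls, but it also obstructs smaller grains. In this section we show that the first effect prevails.

For a bounded Borel set $W$, let $F_m(W)$ be the largest total volume of a hard-core family of grains of $\Phi$ that have level at most $m$ and lie in $W$. Put
$$f_m=\sup_{\ell>0}\ell^{-d}\,\E F_m([0,\ell]^d),$$
and note that $f_m\le1-\kappa$. Let $Q$ run over the cubes of an axis-parallel grid of side $\ell$. Then
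\begin{align}
\label{addEq}
\sum_{Q\subset W}F_m(Q)\le F_m(W)\le\sum_{Q\subset W}\big(F_m(Q)+CR_m\ell^{d-1}\big)+\Big|W\setminus\bigcup_{Q\subset W}Q\Big|.
\end{align}
The upper bound holds because a grain not contained in $Q$ can meet $Q$ only within distance $2\sqrt d\,R_m$ of $\partial Q$.

\begin{lemma}
\label{bulkLem}
For $\ell\ge R_m$ we have $\E\big|F_m([0,\ell]^d)-f_m\ell^d\big|\le C(R_m/\ell)^{1/2}\ell^d$.
\end{lemma}
\begin{proof}
Let $\ell'>0$ and $W=[0,k\ell']^d$. Use the lower bound in~\eqref{addEq} for the grid of side $\ell'$ and the upper bound for the grid of side $\ell$. Taking expectations, letting $k\to\infty$ and taking the supremum over $\ell'$ gives
$$0\le f_m-\ell^{-d}\,\E F_m([0,\ell]^d)\le CR_m/\ell.$$
Now divide $[0,\ell]^d$ into $k^d$ cubes, where $k=\lceil(\ell/R_m)^{1/2}\rceil$. By~\eqref{addEq}, $F_m([0,\ell]^d)$ is within $CkR_m\ell^{d-1}$ of a sum of $k^d$ independent variables with values in $[0,(\ell/k)^d]$. This sum has standard deviation at most $\ell^dk^{-d/2}\le\ell^d/k$.
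\end{proof}

Let $v_m=s_m^{-d}\,\E F_{m-1}([0,s_m]^d)$ be the mean optimal density in an undilated compartment of level $m$. We define the \emph{gain} at level $m$ by
\begin{align}
\label{bEq}
b_m=w_m+(1-w_m)v_m-f_{m-1}=w_m(1-f_{m-1})-(1-w_m)(f_{m-1}-v_m).
\end{align}
It compares an optimally filled crate with the best packing by lower levels alone.

Let $\chi\subset\Phi_m$ be a hard-core family of crates in a cube $W$, and let $\wh\chi$ be the union of their hulls. Define $F_m(W;\chi)$ like $F_m(W)$, but with the maximum restricted to families whose part of level $m$ is $\chi$. Put
\begin{align}
\label{zEq}
Z_m(W)=\max_\chi\big|F_m(W;\chi)-f_{m-1}|W|-b_m|\wh\chi|\big|,
\end{align}
where $\chi=\emptyset$ is allowed. The next lemma says that $\chi$ matters only through the volume of $\wh\chi$, up to a very small error.

\begin{lemma}
\label{decLem}
Every cube $W$ of side at least $R_m$ satisfies $\E Z_m(W)\le\eta_m|W|$.
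\end{lemma}
\begin{proof}
Put $W'=W\setminus\bigcup_{K\in\chi}\intt(\wh K)$. By Lemma~\ref{geomLem}, the hulls do not overlap and
\begin{align}
\label{splitEq}
F_m(W;\chi)=F_{m-1}(W')+\sum_{K\in\chi}\Big(|K|+\sum_VF_{m-1}(V)\Big),
\end{align}
where $V$ runs over the compartments of $K$.

For the first term we use~\eqref{addEq} with $\ell=n_m^{1/2}R_{m-1}$. Both $R_{m-1}/\ell$ and $\ell/R_m$ are at most $n_m^{-1/2}$. A point of $W'$ that is not covered by a grid cube contained in $W'$ lies within distance $\sqrt d\,\ell$ of $\partial W$ or of some $\partial\wh K$. Since $\chi$ has at most $|W|/R_m^d$ elements, these points have volume at most $Cn_m^{-1/2}|W|$. Therefore
$$\big|F_{m-1}(W')-f_{m-1}|W'|\big|\le\sum_{Q\subset W}\big|F_{m-1}(Q)-f_{m-1}\ell^d\big|+Cn_m^{-1/2}|W|.$$
The right-hand side does not depend on $\chi$. By Lemma~\ref{bulkLem}, its mean is at most $Cn_m^{-1/4}|W|$.

For the second term, write $\opt(\varphi)$ for the hard-core subfamily of largest volume of a finite family $\varphi$. It is almost surely unique for all finite $\varphi\subset\Phi$. Let $y(\varphi)$ be the indicator that $\opt(\varphi)$ covers $o$. Then $Y(V)=F_{m-1}(V)$, and $\bar y_m(\theta(K))=v_m$ by $G$-invariance. Thus the summand of $K$ in~\eqref{splitEq} differs from $(f_{m-1}+b_m)|\wh K|$ by $D_y(K)$. We bound the sum of these errors by the sum over all $K\in\Phi_m$ centered in $W$ and apply Lemma~\ref{avLem}.
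\end{proof}

\begin{lemma}
\label{gainLem}
For all sufficiently large $m$ we have $b_m\ge\kappa w_m/2$.
\end{lemma}
\begin{proof}
Put $b_m^+=\max\{b_m,0\}$. Since $v_m\le f_{m-1}$, identity~\eqref{bEq} gives $b_m^+\le w_m$. Applying Lemmas~\ref{bulkLem} and~\ref{decLem} to cubes whose side tends to infinity, we obtain
$$f_m\le f_{m-1}+b_m^++\eta_m.$$
Now let $W=[0,s_{m+1}]^d$. By Lemma~\ref{fitLem}, with probability at least $1-\eta_m$ this cube contains a crate $K\in\Phi_m$, and then $|\wh K|\ge R_m^d\ge(1-d\e_{m+1})|W|$. We choose $\chi=\{K\}$ if there is such a crate and $b_m>0$, and $\chi=\emptyset$ otherwise. Lemma~\ref{decLem} yields
$$v_{m+1}\ge f_{m-1}+(1-d\e_{m+1})b_m^+-\eta_m.$$
Subtracting the two inequalities gives $f_m-v_{m+1}\le d\e_{m+1}w_m+\eta_m$. Hence, by~\eqref{bEq},
$$b_{m+1}\ge\kappa w_{m+1}-d\e_{m+1}w_m-\eta_m,$$
and the last two terms are $o(w_{m+1})$.
\end{proof}

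Since $w_m$ decays only polynomially, $\eta_m/b_m$ is again of the form $\eta_m$.

\section{Nesting through local maximality}
\label{nestSec}
Let $\Psi$ be a hard-core thinning and $\Psi_m=\Psi\cap\Phi_m$. Let $A_m$ be the event that $o$ lies in the interior of the hull of a crate of $\Psi_m$. By Lemma~\ref{geomLem} this crate is unique, and we call it $K_m$. On $A_m\cap A_{m+1}$, the same lemma shows that $K_m$ lies in a compartment of $K_{m+1}$.

We shall use the refined Campbell formula in the following form. Let $H(K,x)$ be a bounded random function that is jointly stationary with $\Psi$, where $K$ and $x$ are shifted simultaneously. Then
\begin{align}
\label{campEq}
\E[H(K_m,o);A_m]=\E\sum_{K\in\Psi_m:\,c(K)\in[0,1]^d}\int_{\wh K}H(K,x)\,\d x.
\end{align}
In particular, if each $K\in\Psi_m$ is assigned in a stationary way a subset of $\wh K$ of volume at most $\e|\wh K|$, then $o$ lies in one of these subsets with probability at most $\e$.

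\begin{proposition}
\label{nestProp}
Every locally maximal thinning satisfies $\P\big(\bigcap_{j\ge m}A_j\big)\ge1-C/m$. The constant does not depend on the thinning.
\end{proposition}
\begin{proof}
We prove the two estimates
\begin{align}
\label{downEq}
\P(A_{m+1}\setminus A_m)&\le C\e_m,\\
\label{upEq}
\P\Big(\bigcup_{j\ge m}A_j\Big)&\ge1-C\e_m.
\end{align}
By~\eqref{upEq}, almost surely infinitely many of the events $A_j$ occur. So if $A_j$ fails for some $j\ge m$, then $A_{i+1}\setminus A_i$ occurs for some $i\ge m$. Summing~\eqref{downEq} then gives the proposition.

\emph{Proof of~\eqref{downEq}.} Call a compartment $V$ of a crate of level $m+1$ \emph{good} if it contains a crate of $\Phi_m$ and $2Z_m(V)<b_mR_m^d$. By Lemmas~\ref{fitLem},~\ref{decLem} and~\ref{gainLem} and Markov's inequality, a given compartment is good with probability at least $1-\eta_m$. This event is independent of $\Phi_{m+1}$, and the mean number of crates of $\Phi_{m+1}$ whose hull contains $o$ is at most $Cm^a$. Hence $o$ lies in a compartment that is not good with probability at most $\eta_m$.

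Let $V$ be a good compartment of $K\in\Psi_{m+1}$. By Lemma~\ref{geomLem}, every grain of $\Psi$ that meets $\intt(V)$ lies in $V$ and has level at most $m$. By local maximality these grains have total volume $F_m(V)$. If $L\in\Phi_m$ lies in $V$, then~\eqref{zEq} gives
$$F_m(V;\{L\})-F_m(V;\emptyset)\ge b_mR_m^d-2Z_m(V)>0.$$
Thus $V$ contains a crate of $\Psi_m$, whose hull misses at most a fraction $C\e_m$ of $V$. The walls of $K$ occupy a fraction $w_{m+1}\le\e_m$ of $\wh K$. Now~\eqref{downEq} follows from~\eqref{campEq}.

\emph{Proof of~\eqref{upEq}.} Put $k=\lceil n_{m+1}^{1/2}\rceil$ and $W=[0,ks_{m+1}]^d$. Let $U$ be the volume of the part of $W$ that lies in no hull of a crate of $\Psi$ of level at least $m$. By stationarity it suffices to show that $\E U\le C\e_m|W|$.

The probability that $W$ meets the boundary of the hull of some crate of $\Phi$ of level greater than $m$ is at most
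$$C\sum_{j>m}j^a\,\frac{ks_{m+1}}{R_j}\le Cm^an_{m+1}^{-1/2}=\eta_m.$$
Outside this event there are two cases. Either $W$ lies in the hull of a crate of $\Psi$ of level greater than $m$, so that $U=0$, or $W$ meets no such hull. We consider the second case.

Let $\psi$ be the family of grains of $\Psi$ that meet $W$, and put $\chi=\psi\cap\Phi_m$. The grains of $\psi$ have level at most $m$. They lie in the concentric cube $W^+$ whose side exceeds that of $W$ by $4\sqrt d\,R_m$, and $|W^+\setminus W|\le\eta_m|W|$. Divide $W$ into $k^d$ cubes of side $s_{m+1}$, and form $\chi_*$ by choosing one crate of $\Phi_m$ in each of these cubes that contains one. By Lemma~\ref{fitLem}, $\E|\wh\chi_*|\ge(1-C\e_m)|W|$.

Replacing $\psi$ by any hard-core family in $W$ preserves the hard-core property. Local maximality therefore implies $F_m(W^+;\chi)\ge F_m(W;\chi_*)$. Inserting~\eqref{zEq} on both sides, we find
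$$U\le|W^+|-|\wh\chi|\le|W^+|-|\wh\chi_*|+\frac{|W^+\setminus W|+Z_m(W)+Z_m(W^+)}{b_m}.$$
The right-hand side is always non-negative. By Lemmas~\ref{decLem} and~\ref{gainLem}, its mean is at most $C\e_m|W|$.
\end{proof}

\section{Proof of Theorem~\ref{factorThm}}
\label{factorSec}
For $M\ge1$ let $\Phi'$ be obtained from $\Phi$ by replacing $\Phi_M$ with an independent copy. Let $\Psi$ and $\Psi'$ be hard-core thinnings of $\Phi$ and $\Phi'$ such that all four processes are jointly stationary. We define $A'_m$ and $K'_m$ from $\Psi'$ as in Section~\ref{nestSec}. The key step is to show that agreement at one level almost forces agreement at the next higher level.

\begin{lemma}
\label{moireLem}
With a constant that does not depend on $M$, $\Psi$ or $\Psi'$,
$$\P\big(A_{m-1}\cap A'_{m-1}\cap A_m\cap A'_m\cap\{K_{m-1}=K'_{m-1},\,K_m\ne K'_m\}\big)\le C\e_m.$$
\end{lemma}
\begin{proof}
Write $n=n_m$, and let $\|\alpha\|$ be the distance from $\alpha\in\R$ to the nearest integer. Consider two crates $K\ne K'$ of level $m$ with dilation factors $t,t'$. There are unit edge directions $u$ of $\wh K$ and $u'$ of $\wh{K'}$ with $|\langle u,u'\rangle|\ge d^{-1/2}$. We call $(K,K')$ \emph{resonant} if for some such $u,u'$ the number $\alpha=\langle u,u'\rangle t/t'$ satisfies
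$$\|q\alpha\|<n^{-3/4}\qquad\text{for some integer }1\le q\le m^2.$$
If $t$ is uniform on $[1,1+n^{-1/2}]$ and all other parameters are fixed, then $q\alpha$ is uniform on an interval of length at least $cn^{-1/2}$. So two independent crates are resonant with probability at most $Cm^2n^{-1/4}$. The process $\Phi_m\cup\Phi'_m$ is Poisson with intensity at most $2\beta m^aR_m^{-d}$. By the multivariate Mecke formula~\cite[Theorem 4.4]{LP}, the mean number of its resonant pairs with both centers within distance $\sqrt d\,R_m$ of $o$ is at most $Cm^{2a+2}n^{-1/4}=\eta_m$. We may therefore assume that $(K_m,K'_m)$ is not resonant.

Fix a non-resonant pair $(K,K')$. By Lemma~\ref{geomLem}(3), if a crate of level $m-1$ lies in a compartment $V$ of $K$ and in a compartment $V'$ of $K'$, then the centers of $V$ and $V'$ are within distance $C_1\e_mr_m$, for a fixed constant $C_1$. We call a compartment of $K$ \emph{shared with $K'$} if its center is this close to the center of a compartment of $K'$.

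The centers of the compartments of $K$ form $n^{d-1}$ rows $x+ktr_mu$, $1\le k\le n$. The scalar products of $u'$ with the centers of the compartments of $K'$ lie in a translate of $t'r_m\Z$. So if the $k$th compartment of a row is shared, then $k\alpha$ lies in an arc $J\subset\R/\Z$ of length $C\e_m$ that depends only on the row. The Erd\H{o}s--Tur\'an inequality~\cite[Chapter 2, Theorem 2.5]{KN}, combined with the bound for geometric sums, gives for every integer $N\ge1$
$$\frac1n\#\{1\le k\le n:\,k\alpha\in J\}\le|J|+\frac CN+\frac Cn\sum_{q=1}^N\frac1{q\|q\alpha\|}.$$
For $N=m^2$ the right-hand side is at most $C\e_m+Cn^{-1/4}\log m\le C\e_m$. Thus the compartments shared with $K'$ have total volume at most $C\e_m|\wh K|$.

The hulls of the crates of $\Psi'_m$ do not overlap, so a given hull $\wh K$ with $K\in\Psi_m$ meets at most $C$ of them. Assign to $K$ the union of the compartments that it shares with those of these crates $K'\ne K$ for which $(K,K')$ is not resonant. This set has volume at most $C\e_m|\wh K|$. On the event in the lemma, if $(K_m,K'_m)$ is not resonant, then $o$ lies in the set assigned to $K_m$. The claim follows from~\eqref{campEq}.
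\end{proof}

\begin{proof}[Proof of Theorem~\ref{factorThm}]
Regard the input as a sequence $I=(\Xi,\widetilde\Phi_0,\widetilde\Phi_1,\ldots)$ of independent random elements. Fix $m$, let $M>m$, and obtain $I'$ from $I$ by replacing $\widetilde\Phi_M$ with an independent copy. Consider the conditional distribution of $\Psi$ given the input. Given $(I,I')$, draw $\Psi$ and $\Psi'$ independently from this kernel, evaluated at $I$ and at $I'$. The pair $(I,I')$ is stationary, and the kernel commutes almost surely with each translation. Hence $(I,I',\Psi,\Psi')$ is jointly stationary, and both thinnings are locally maximal.

Almost surely $\Phi_M\cap\Phi'_M=\emptyset$. So if $A_j\cap A'_j$ occurs for all $j\ge m$ and $K_m=K'_m$, then $K_{j-1}=K'_{j-1}$ and $K_j\ne K'_j$ for some $m<j\le M$. Proposition~\ref{nestProp} and Lemma~\ref{moireLem} give
\begin{align}
\label{agreeEq}
\P(A_m\cap A'_m\cap\{K_m=K'_m\})\le\frac Cm+C\sum_{j>m}\e_j\le\frac Cm,
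\end{align}
uniformly in $M$.

Enumerate the crates of $\Phi_m$ by the distance of their centers from $o$. Let $\pi_i(I)$ be the conditional probability, given $I$, that $A_m$ occurs and $K_m$ is the $i$th crate. The left-hand side of~\eqref{agreeEq} equals $\E\sum_i\pi_i(I)\pi_i(I')$. Let $\pi_i^M$ be the conditional expectation of $\pi_i(I)$ given $\Xi,\widetilde\Phi_0,\ldots,\widetilde\Phi_{M-1}$. These coordinates are common to $I$ and $I'$, so
$$\sum_i\E|\pi_i(I)-\pi_i(I')|\le2\sum_i\E|\pi_i(I)-\pi_i^M|.$$
As $M\to\infty$, each term on the right tends to $0$ by martingale convergence, and it is bounded by the summable sequence $2\E\pi_i(I)$. Consequently,
\begin{align}
\label{piEq}
\E\sum_i\pi_i(I)^2\le C/m.
\end{align}

Two copies of $\Psi$ that are conditionally independent given the same input $I$ therefore coincide with probability at most $\P(A_m^c)+C/m\le C/m$. Since $m$ is arbitrary, they differ almost surely. This proves (1).

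For (2), let $B$ be the event that $\Psi$ and $\Gamma$ agree on all crates of level $m$ whose hull contains $o$. On $B\cap A_m$, the factor $\Gamma$ almost surely contains exactly one such crate, namely $K_m$. As $\Gamma$ is a function of $I$, inequality~\eqref{piEq} gives
$$\P(B)\le\P(A_m^c)+\E\max_i\pi_i(I)\le C/m+(C/m)^{1/2}.$$
Fix $m$, depending only on the model, such that this is at most $1/2$. By Campbell's formula, $\P(B^c)$ is at most $(2R_m)^d$ times the intensity of $\Psi\Delta\Gamma$. So (2) holds with $\delta=(2R_m)^{-d}/2$.
\end{proof}

\section{Proof of Theorems~\ref{uniqThm} and~\ref{rotThm}}
\label{classSec}
Let $\Psi$ be a locally maximal thinning. By Proposition~\ref{nestProp}, almost surely $K_m$ exists for all large $m$. Since $\sum_m\e_m<\infty$, Lemma~\ref{geomLem}(3) shows that the limit
$$\Theta=\Theta(\Psi)=\lim_{m\to\infty}\theta(K_m)\in\F$$
exists almost surely. In the aligned case it is the frame of the coordinate axes. In general, $\Theta(O\Psi)=O\Theta(\Psi)$ for $O\in G$. For $x\in\R^d$, the mean number of crates of $\Phi_m$ whose hull contains exactly one of $o$ and $x$ is at most $Cm^a|x|/R_m$, which is summable. Hence
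\begin{align}
\label{invEq}
\Theta(\Psi-x)=\Theta(\Psi)\qquad\text{almost surely.}
\end{align}
We now show that $\Theta$ is the only degree of freedom in the distribution of a locally maximal thinning.

\begin{proposition}
\label{lawProp}
For locally maximal thinnings, the distribution of $\Theta(\Psi)$ determines that of $(\Phi,\Psi)$.
\end{proposition}
\begin{proof}
The distribution of $(\Phi,\Psi)$ is determined by the expectations of the functionals
$$T(\varphi,\psi)=\exp\Big(-\sum_{K\in\varphi}u_1(K)-\sum_{K\in\psi}u_2(K)\Big),$$
where $u_1,u_2\ge0$ are continuous and compactly supported with respect to the Hausdorff metric. Fix such a $T$. It depends only on the grains contained in the ball of some radius $\rho$ around $o$. Put $y(\varphi)=T(\varphi,\opt(\varphi))$. We claim that
\begin{align}
\label{limEq}
\E T(\Phi,\Psi)=\lim_{m\to\infty}\E\,\bar y_m(\Theta).
\end{align}
This proves the proposition, because the functions $\bar y_m$ do not depend on $\Psi$.

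Let $V$ be a compartment of $K\in\Psi_m$. By Lemma~\ref{geomLem} and local maximality, the grains of $\Psi$ in $V$ are exactly those of $\opt(\Phi^V)$. So $T(\Phi-x,\Psi-x)=y(\Phi^V-x)$ for all $x\in V$ at distance greater than $\rho$ from $\partial V$. Summing over the compartments gives
$$\Big|\int_{\wh K}\big(T(\Phi-x,\Psi-x)-\bar y_m(\theta(K))\big)\,\d x\Big|\le C\Big(w_m+\frac\rho{s_m}\Big)|\wh K|+D_y(K).$$
By~\eqref{campEq} and Lemma~\ref{avLem}, it follows that
$$\big|\E\big[T(\Phi,\Psi)-\bar y_m(\theta(K_m));A_m\big]\big|\le C(w_m+\rho/s_m)+\eta_m,$$
which tends to $0$. Since $\P(A_m)\to1$, this proves~\eqref{limEq} in the aligned case.

In the isotropic case it remains to replace $\theta(K_m)$ by its limit $\Theta$. The map $\opt$ commutes with rotations, and $s\mapsto e^{-s}$ is $1$-Lipschitz on $[0,\infty)$. Hence isotropy and stationarity give, for all $m$, $\theta\in\F$ and $O\in O(d)$,
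$$|\bar y_m(O\theta)-\bar y_m(\theta)|\le\E\sum_{K\in\Phi}\big(|u_1(OK)-u_1(K)|+|u_2(OK)-u_2(K)|\big).$$
By dominated convergence the right-hand side tends to $0$ as $O$ tends to the identity. So the functions $\bar y_m$ are uniformly equicontinuous, and~\eqref{limEq} follows.
\end{proof}

The volume is not continuous on the space of all compact sets, so the existence result~\cite[Theorem 1]{HL} does not apply literally. Its proof, however, carries over.

\begin{lemma}
\label{existLem}
Every crate model has a volume-maximal thinning $\Psi$ such that $(\Phi,\Psi)$ is ergodic.
\end{lemma}
\begin{proof}
The compact convex sets together with the crates of all levels form a closed subset of the space of grains. On this subset the volume is continuous, and overlap of interiors is an open condition on pairs. Take hard-core thinnings $\Psi^{(k)}$ whose volume fractions tend to the supremum. Since $\Psi^{(k)}\subset\Phi$, the pairs $(\Phi,\Psi^{(k)})$ are tight. Stationarity, inclusion and the hard-core property pass to a subsequential weak limit. The total volume of the grains of $\Psi^{(k)}$ centered in $[0,1]^d$ is dominated, grain by grain, by the corresponding integrable sum for $\Phi$. Therefore the volume fraction passes to the limit as well, and the limit is volume-maximal.

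Since $\Phi$ is ergodic, almost all ergodic components of the limiting pair have the distribution of $\Phi$ as first marginal. They are hard-core thinnings whose volume fractions average to the maximum, so almost all of them are volume-maximal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{uniqThm}]
Existence is Lemma~\ref{existLem}. In the aligned case $\Theta$ is the frame of the coordinate axes for every locally maximal thinning, so uniqueness follows from Proposition~\ref{lawProp}.
\end{proof}

Formula~\eqref{limEq} also identifies the unique distribution. It is the weak limit of the optimal packing of the cube $[0,s_m]^d$, seen from a uniformly chosen point of that cube.

\begin{proof}[Proof of Theorem~\ref{rotThm}]
Let $(\Phi,\Psi)$ be as in Lemma~\ref{existLem}. Then $\Psi$ is locally maximal, and by~\eqref{invEq} and ergodicity $\Theta(\Psi)$ is almost surely equal to a constant $\theta_0$. Given $\theta\in\F$, choose $O\in O(d)$ with $O\theta_0=\theta$, and let $P_\theta$ be the distribution of $(O\Phi,O\Psi)$. By isotropy of $\Phi$, this is an ergodic volume-maximal thinning with $\Theta=\theta$. By Proposition~\ref{lawProp} it does not depend on the choice of $O$. This proves (1), and (2) holds because $\Theta$ is a function of the thinning alone.

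For every probability measure $\nu$ on $\F$, the mixture $\int P_\theta\,\nu(\d\theta)$ defines a locally maximal thinning for which $\Theta$ has distribution $\nu$. By Proposition~\ref{lawProp} it is the only one in distribution, which proves (3). Finally, $\Theta$ is almost surely constant for an ergodic locally maximal thinning, and no frame is fixed by all rotations. So such a thinning is not isotropic.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AW} M.~Aizenman and J.~Wehr. Rounding effects of quenched randomness on first-order phase transitions. \emph{Comm. Math. Phys.}, 130:489--528, 1990.
\bibitem{AB} D.~J. Aldous and A.~Bandyopadhyay. A survey of max-type recursive distributional equations. \emph{Ann. Appl. Probab.}, 15:1047--1110, 2005.
\bibitem{ACHP} I.~Ayuso Ventura, L.~Chiarini, T.~Helmuth, and E.~Powell. Imry--Ma phenomenon for the hard-core model on $\Z^2$. arXiv:2601.05798.
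\bibitem{BH} B.~B{\l}aszczyszyn and C.~Hirsch. Optimal stationary markings. arXiv:2001.08074.
\bibitem{DHP} P.~Dario, M.~Harel, and R.~Peled. Quantitative disorder effects in low-dimensional spin systems. arXiv:2101.01711.
\bibitem{Dys} F.~J. Dyson. Existence of a phase-transition in a one-dimensional Ising ferromagnet. \emph{Comm. Math. Phys.}, 12:91--107, 1969.
\bibitem{Gou} J.-B. Gou\'er\'e. Subcritical regimes in the Poisson Boolean model of continuum percolation. \emph{Ann. Probab.}, 36:1209--1220, 2008.
\bibitem{HL} C.~Hirsch and G.~Last. On maximal hard-core thinnings of stationary particle processes. arXiv:1707.00494.
\bibitem{KL} M.~Kang and M.~Liu. Disordered monomer-dimer ground states on bipartite graphs. arXiv:2612.23299.
\bibitem{KR} K.~Krishnan and G.~Ray. Uniqueness and CLT for the ground state of the disordered monomer-dimer model on $\Z^d$. arXiv:2406.13089.
\bibitem{KN} L.~Kuipers and H.~Niederreiter. \emph{Uniform Distribution of Sequences}. Wiley, New York, 1974.
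\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, Cambridge, 2017.
\bibitem{MP} D.~Mitsche and M.~D. Penrose. Limit theory of combinatorial optimization for random geometric graphs. arXiv:2006.14915.
\bibitem{Rob} R.~M. Robinson. Undecidability and nonperiodicity for tilings of the plane. \emph{Invent. Math.}, 12:177--209, 1971.
\bibitem{Ste} J.~M. Steele. \emph{Probability Theory and Combinatorial Optimization}. SIAM, Philadelphia, 1997.
\end{thebibliography}

\end{document}
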